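\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\sH}{{\sf H}}
\newcommand{\sK}{{\sf K}}
\newcommand{\sS}{{\sf S}}
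\newcommand{\sZ}{{\sf Z}}
\newcommand{\sV}{{\tt V}}
\newcommand{\dd}{{\tt d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\subeq}{\subseteq}
\newcommand{\oline}{\overline}
\newcommand{\nin}{\noindent}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\gr}{gr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Split nets of standard subspaces on\\ non-compactly causal symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected simple Lie group and $G/H$ a non-compactly causal
symmetric space. Frahm, Neeb and \'Olafsson attached to each irreducible
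antiunitary representation a net of real subspaces on $G/H$ with the
Reeh--Schlieder and the Bisognano--Wichmann property. We prove that, for
non-trivial representations, these nets also have the split property, and that
the Reeh--Schlieder property holds at a cost that is exponential in the energy,
which is optimal. The singular values of $\Delta^{1/4}$ on a local subspace
decay like $\exp(-k^{1/d})$, up to constants in the exponent, where $d$ is the
Gelfand--Kirillov dimension. For an arbitrary representation without fixed
vectors, all nets of this kind are split if and only if $e^{-t\Lambda}$ is of
trace class for every $t>0$, where $\Lambda^2-1$ is the Nelson Laplacian.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:1}

Representations of a Lie group give rise to nets of real subspaces on its
causal homogeneous spaces, and hence to nets of von Neumann algebras of the kind
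studied in Algebraic Quantum Field Theory (AQFT). For non-compactly causal
symmetric spaces, the basic existence theorem is due to Frahm, Neeb and
\'Olafsson \cite{FNO23}. It is a qualitative result: the local subspaces are
cyclic, and the subspace of a wedge has a geometric modular group. Here we
strengthen it to a quantitative theorem with matching upper and lower bounds.
As a consequence we obtain the split property, and we determine exactly how far
this property extends to reducible representations.

To formulate the results, let $G$ be a connected simple Lie group with arbitrary
center and $h\in\g$ an {\it Euler element}, i.e., $\ad h$ is diagonalizable with
eigenvalues $-1,0,1$. These data lead to an involution $\tau_h$ of $G$, to a
non-compactly causal symmetric space $M=G/H$ and to a wedge region $W\subeq M$
(Section~\ref{subsec:2.1}). An {\it antiunitary representation} $(U,\cH)$ of
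$G_{\tau_h}=G\rtimes\{1,\tau_h\}$ is a unitary representation of $G$ together
with a conjugation $J$ satisfying $JU(g)J=U(\tau_h(g))$. It specifies the closed
real subspace
\[ \sV:=\Fix(J\Delta^{1/2}),\qquad \Delta:=e^{2\pi i\,\partial U(h)}, \]
which is {\it standard}: $\sV+i\sV$ is dense ({\it cyclic}) and
$\sV\cap i\sV=\{0\}$ ({\it separating}). We call a family of closed real
subspaces $\sH(\cO)\subeq\cH$, indexed by the open subsets $\cO\subeq M$, a
{\it BW-net} if it has the four properties considered in \cite{FNO23}:
\begin{itemize}
\item[(Iso)] $\sH(\cO_1)\subeq\sH(\cO_2)$ for $\cO_1\subeq\cO_2$.
\item[(Cov)] $U(g)\sH(\cO)=\sH(g.\cO)$ for $g\in G$.
\item[(RS)] $\sH(\cO)$ is cyclic for $\cO\neq\emptyset$.
\item[(BW)] $\sH(W)=\sV$.
\end{itemize}
The main theorem of \cite{FNO23} states that, if $G$ is linear and $U$ is
irreducible, then the boundary values of $K$-finite vectors generate a BW-net
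$\sH_U$. Simon \cite{Si24} removed the linearity assumption. For every
antiunitary representation, the {\it maximal net}
\[ \sH^{\max}(\cO):=\bigcap_{\cO\subeq g.W}U(g)\sV \]
is a BW-net (\cite{MN24}, \cite{Ne25}), and \cite{BN25} extends the construction
to certain non-reductive groups. These results do not say how efficiently
$\sH(\cO)$ approximates a given vector, nor whether local algebras are
statistically independent of the commutants of larger ones.

In general $U$ has no semibounded generator that could serve as an energy. We
use instead
\[ \Lambda:=(1+\oline L)^{1/2},\qquad L:=-\sum\nolimits_i\dd U(x_i)^2, \]
where $(x_i)$ is an orthonormal basis of $\g$. Let $\cH_R$ be the spectral
subspace of $\Lambda$ for $[0,R]$. Let $\cR(\sK)$ be the von Neumann algebra on
the bosonic Fock space generated by the Weyl operators of a real subspace $\sK$.
We add two properties to the list.
\begin{itemize}
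\item[(QRS)] {\bf Quantitative Reeh--Schlieder property:} For each
$\cO\neq\emptyset$ there is a $C>0$ such that, for every $n\in\N$, there are real
linear maps $X_1,X_2\colon\cH_n\to\sH(\cO)$ with
\[ \|v-X_1v-iX_2v\|\le e^{-n}\|v\|\quad\mbox{and}\quad
\|X_jv\|\le e^{Cn}\|v\|\qquad\mbox{for } v\in\cH_n. \]
\item[(Split)] {\bf Split property:} If
$\emptyset\ne\cO_1\Subset\cO_2\subeq g.W$ for some $g\in G$, then there is a
type~I factor $\cF$ with
\[ \cR(\sH(\cO_1))\subeq\cF\subeq\cR(\sH(\cO_2)), \]
and the relative symplectic complement $\sH(\cO_1)'\cap\sH(\cO_2)$ is standard.
\end{itemize}
Clearly (QRS) implies (RS). Property (Split) means that the local algebras form
standard split inclusions in the sense of Doplicher and Longo \cite{DL84}.

Our first main result (Theorem~\ref{thm:main1}) asserts that, {\bf for every
non-trivial irreducible $U$, the net $\sH_U$ satisfies (QRS) and (Split)}.
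Moreover, for $\cO_1,\cO_2$ as in (Split), the singular values $s_k$ satisfy
\[ C^{-1}e^{-Ck^{1/d}}\ \le\
s_k\big(\Delta_{\sH(\cO_2)}^{1/4}\big|_{\sH(\cO_1)}\big)\ \le\ Ce^{-k^{1/d}/C},
\qquad k\in\N, \]
where $d$ is the Gelfand--Kirillov dimension of $U$. So modular nuclearity holds
for every Schatten exponent, and any one such inclusion of local subspaces
determines $d$. The cost $e^{Cn}$ in (QRS) cannot be replaced by $e^{o(n)}$.

Our second main result (Theorem~\ref{thm:main2}) concerns an arbitrary
antiunitary representation without non-zero $G$-fixed vectors. It provides the
equivalences
\[ \mbox{all BW-nets are split}\iff\sH^{\max}\mbox{ is split}\iff
\Tr e^{-t\Lambda}<\infty\ \mbox{ for all }t>0. \]

Let us compare this with earlier work. Nuclearity conditions, and their use in
proving the split property, go back to \cite{BW86} and \cite{BDL90}. Trace class
conditions on a positive generator are known to imply the split property for
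conformal nets (\cite{BDL07}; see \cite{LMPR19} for an application) and on
anti-de Sitter space (\cite{BS04}). No such generator exists if $\g$ is not
hermitian. For the Klein--Gordon field on curved spacetimes, nuclearity and
splitting are studied in \cite{Ve93} and \cite{LS16}. The latter paper proves
modular nuclearity for all Schatten exponents in quasi-free Hadamard states, which
covers scalar fields on de Sitter space. These proofs use a hyperbolic field
equation and Cauchy surfaces. For the Poincar\'e group, the split property is known
to force a discrete mass spectrum with finite multiplicities (\cite{DL84},
\cite[Thm.~6.4]{Mo18}), and the first step in our proof of necessity is an
analogue of this. Abstract split inclusions of standard subspaces are treated in
\cite{CL25} and \cite{Sp26}, and lower bounds for the cost in the
Reeh--Schlieder theorem on Minkowski space in \cite{BA26}.

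Our proofs use neither locality nor a spectrum condition. For the upper bounds,
a vector localized well inside $W$ satisfies a KMS condition for all conjugates
of $h$ close to $h$, and these conjugates span $\g$. Conjugates of the generator
were used in this way to prove Reeh--Schlieder theorems in \cite{BB99} and
\cite{St08}. We combine them with Schwarz reflection, in the spirit of
\cite{BW86}, and with cutoff functions of Ehrenpreis type. The lower bounds rest
on a version of Simon's growth estimate that is uniform in the vector and in the
representation, and on Carleman's method of quenching functions.

The paper is organized as follows. Section~\ref{sec:2} fixes the setting and
translates the split property into a statement about an angle operator.
Section~\ref{sec:3} contains the uniform growth estimate. We prove (QRS) in
Section~\ref{sec:4} and (Split) in Section~\ref{sec:5}. The main theorems are
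completed in Section~\ref{sec:6}, and Section~\ref{sec:7} lists what remains
open. Appendix~\ref{app:a} proves Vogan's estimate for the growth of $K$-types
without any assumption on the center.

\vspace{4mm}
\nin{\bf Notation:}
\begin{itemize}
\item Hilbert spaces are separable, and scalar products are antilinear in the
first argument. We write $\sK':=\{\eta\colon\Im\la\eta,\sK\ra=\{0\}\}$, and
$\sK^\perp$ for the complex orthogonal space.
\item $\cO_1\Subset\cO_2$ means that $\oline{\cO_1}$ is a compact subset of
$\cO_2$, and $\cS_\pi:=\{z\in\C\colon0<\Im z<\pi\}$.
\item $\cH^\infty$, $\cH^{-\infty}$ and $\cH^{[K]}$ are the spaces of smooth,
distribution and $K$-finite vectors. The derived representation is $\dd U$, and
$\partial U(x)=\oline{\dd U(x)}$.
\item For a bounded real linear operator $T$, the number $s_k(T)$ is the distance
from $T$ to the operators of real rank $<k$. It is also the infimum of the norms
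of the restrictions of $T$ to closed subspaces of codimension $<k$.
\item $C$ denotes positive constants that may change from line to line.
\end{itemize}

\section{Nets and inclusions of standard subspaces}
\label{sec:2}

In this section we state the results on which we build and introduce the angle
operator of an inclusion. For standard subspaces and second quantization we refer
to \cite{Lo08} and \cite{Ar63}.

\subsection{The setting}
\label{subsec:2.1}

We work with the data of \cite[\S 3]{FNO23}:
\begin{itemize}
\item $G$ is connected, $\g$ is simple, and $h$ is an Euler element with
eigenspaces $\g_{-1},\g_0,\g_1$. The involution $\tau_h=e^{\pi i\ad h}$ is
assumed to integrate to $G$.
\item $\theta$ is a Cartan involution with $\theta(h)=-h$, $\g=\fk\oplus\fp$ is the
Cartan decomposition and $K=\exp\fk$.
\item $H$ is an open $\theta$-invariant subgroup of $G^{\theta\tau_h}$ such that
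$H\cap K$ fixes $h$. We put $M=G/H$, with base point $o=eH$ and quotient map
$q\colon G\to M$.
\item $M$ carries the causal structure given by the maximal invariant cone
containing $h$. The wedge $W$ is the connected component of $o$ in the set where
the vector field of $h$ is timelike and future directed.
\end{itemize}
Apart from Theorem~\ref{thm:known}, we only use that $W$ is open, contains $o$,
and is invariant under $\exp(\R h)$.

We endow $\g$ with the scalar product proportional to $-B(x,\theta y)$, $B$ the
Killing form, for which $\|h\|=1$. It is invariant under $\Ad(K)$ and $\tau_h$.
The operator $L$ is essentially selfadjoint on $\cH^\infty$ (\cite{Nel59}), and
$\Lambda$ commutes with $U(K)$ and $J$. We write $P_R$ for the projection onto
$\cH_R$ and put
\[ \nu(R):=\dim_\C\cH_R,\qquad m(U):=\min\Spec\Lambda. \]
The Cauchy--Schwarz inequality shows that
\begin{equation}\label{eq:first}
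\|\dd U(x)v\|\le\|x\|\,\|\Lambda v\|\quad\mbox{for}\quad x\in\g,\ v\in\cH^\infty.
\end{equation}
We also put $A:=-i\partial U(h)$, so that $U(\exp sh)=e^{isA}$,
$\Delta=e^{-2\pi A}$ and $JAJ=-A$. The spectral measure of $A$ in the vector $v$
is denoted $\mu_v$.

If $U$ is an irreducible antiunitary representation, then $U|_G$ is a sum of at
most two irreducible unitary representations (\cite[Thm.~2.11]{NO17}).

\begin{thm}\label{thm:known}
Let $(U,\cH)$ be an antiunitary representation of $G_{\tau_h}$.
\begin{itemize}
\item[\rm(a)] {\rm(\cite[Thm.~3.1]{KSt04}, \cite{Si24})} If $U$ is irreducible and
$v\in\cH^{[K]}$, then $v\in\cD(e^{tA})$ for $|t|<\pi/2$, and
$\beta(v):=\lim_{t\to\pi/2}e^{tA}v$ exists in the weak-$*$-topology of
$\cH^{-\infty}$.
\item[\rm(b)] {\rm(\cite[\S 4.2]{FNO23}, with \cite{Si24} for non-linear $G$)} Let
$U$ be irreducible and $\cE\ne\{0\}$ be a finite-dimensional subspace invariant
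under $K$ and $J$. Then
\[ \sH_U(\cO):=\oline{\spann_\R}\,\{U^{-\infty}(\phi)\beta(v)\colon
\phi\in C_c^\infty(q^{-1}(\cO),\R),\ v\in\cE,\ Jv=v\} \]
defines a BW-net.
\item[\rm(c)] {\rm(\cite[Thm.~4.24]{MN24}, \cite[Thm.~5.26]{Ne25})} $\sH^{\max}$ is a
BW-net.
\end{itemize}
\end{thm}

We shall see in Lemma~\ref{lem:curve} that $\sH_U$ does not depend on $\cE$.

\subsection{The angle operator}

For closed real subspaces $\sK_1\subeq\sK_2$ of $\cH$, let
\[ T=T(\sK_1,\sK_2)\colon\sK_1\to\sK_2' \]
be the restriction of the real orthogonal projection onto $\sK_2'$. For
$\xi\in\sK_1$ and $\eta\in\sK_2'$, the number $\la\eta,\xi\ra$ is real, hence equal
to $\Re\la\eta,T\xi\ra$.

\begin{lem}\label{lem:angle}
If $\sK_2$ is standard with modular objects $(\Delta_2,J_2)$, then
\[ \|T\xi\|\le\|\Delta_2^{1/4}\xi\|\quad\mbox{and}\quad
\|\Delta_2^{1/4}\xi\|^2\le\|T\xi\|\,\|\xi\|\qquad\mbox{for }\xi\in\sK_1. \]
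In particular, $T$ is injective and
$s_k(T)\le s_k(\Delta_2^{1/4}|_{\sK_1})\le s_k(T)^{1/2}$.
\end{lem}

\begin{proof}
For $\eta\in\sK_2'$ we have
$\|\Delta_2^{-1/4}\eta\|^2=\la\eta,J_2\eta\ra\le\|\eta\|^2$. So the first
inequality follows from
$\la\eta,\xi\ra=\la\Delta_2^{-1/4}\eta,\Delta_2^{1/4}\xi\ra$. The second follows
from $\|\Delta_2^{1/4}\xi\|^2=\la J_2\xi,\xi\ra$ and $J_2\xi\in\sK_2'$.
\end{proof}

The next lemma is a routine application of the Araki--Yamagami Theorem
\cite{AY82}. According to this theorem, two quasifree states of the canonical
commutation relations, with a possibly degenerate symplectic form, have
quasi-equivalent GNS representations if and only if
\begin{itemize}
\item[(1)] they induce the same topology on the test function space, and
\item[(2)] the positive operators $S_0,S_1$ that represent their two-point forms,
relative to a scalar product defining this topology, have a Hilbert--Schmidt
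difference $S_0^{1/2}-S_1^{1/2}$.
\end{itemize}

\begin{lem}\label{lem:split}
Let $\sK_1\subeq\sK_2$ be standard subspaces and $T=T(\sK_1,\sK_2)$.
\begin{itemize}
\item[\rm(a)] If there is a type~I factor between $\cR(\sK_1)$ and $\cR(\sK_2)$,
then $T$ is Hilbert--Schmidt.
\item[\rm(b)] If $T$ is of trace class, $\|T\|<1$ and $\sK_1'\cap\sK_2$ is cyclic,
then there is such a factor.
\end{itemize}
\end{lem}

\begin{proof}
Let ${\sf W}(\xi)$ denote the Weyl operators. The Weyl relations over
$\sK_1\oplus\sK_2'$ have the two representations
\[ \pi_0(\xi,\eta)={\sf W}(\xi)\otimes{\sf W}(\eta)\quad\mbox{and}\quad
\pi_1(\xi,\eta)={\sf W}(\xi){\sf W}(\eta)={\sf W}(\xi+\eta). \]
As $\sK_1$ and $\sK_2'$ are cyclic, these are the GNS representations of the
quasifree states defined by the vacuum vectors. Up to normalization, their
two-point forms are $\la\xi,\tilde\xi\ra+\la\eta,\tilde\eta\ra$ and
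$\la\xi+\eta,\tilde\xi+\tilde\eta\ra$. So (1) is equivalent to $\|T\|<1$. Relative
to the direct sum scalar product, $S_1-S_0$ is the complexification of
$\big(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\big)$. Recall also that
$\cR(\sK_2')=\cR(\sK_2)'$.

(a) For an intermediate type~I factor $\cF$, the assignment $xy\mapsto x\otimes y$
defines an isomorphism $\cF\vee\cF'\to\cF\,\oline\otimes\,\cF'$. Hence $\pi_0$
and $\pi_1$ are quasi-equivalent. By (2),
\[ S_1-S_0=S_1^{1/2}(S_1^{1/2}-S_0^{1/2})+(S_1^{1/2}-S_0^{1/2})S_0^{1/2} \]
is Hilbert--Schmidt.

(b) The Powers--St\o rmer inequality
$\|S_1^{1/2}-S_0^{1/2}\|_2^2\le\|S_1-S_0\|_1$ (\cite{PS70}) yields (2). So
$xy\mapsto x\otimes y$ extends to an isomorphism
$\cR(\sK_1)\vee\cR(\sK_2)'\to\cR(\sK_1)\,\oline\otimes\,\cR(\sK_2)'$. Both
algebras have a cyclic and separating vector; for the first one we use that its
commutant contains $\cR(\sK_1'\cap\sK_2)$. The isomorphism is therefore
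implemented by a unitary operator $Y$. Now $\cF:=Y^*(B\otimes1)Y$, where $B$ is the
algebra of all bounded operators on the Fock space, contains $\cR(\sK_1)$ and
commutes with $\cR(\sK_2)'$.
\end{proof}

\section{Uniform growth estimates}
\label{sec:3}

In this section and the next, $U$ is an {\bf irreducible} antiunitary
representation. It will be essential that {\bf no constant depends on $U$}. In
the proofs of Lemma~\ref{lem:basic} and Proposition~\ref{prop:growth} we may treat
the summands of $U|_G$ separately, so that there we assume $U|_G$ to be
irreducible.

\subsection{The spectral subspaces of $\Lambda$}

\begin{lem}\label{lem:basic}
We have $\bigcup_R\cH_R=\cH^{[K]}$, and there is a constant $C$, depending only on
$(\g,h)$, such that
\[ \nu(R)\le CR^{\dim\fk}\quad\mbox{and}\quad\dd U(\g)\cH_R\subeq\cH_{R+C}
\qquad\mbox{for }R\ge1. \]
\end{lem}

\begin{proof}
Write $L=L_\fk+L_\fp$ according to $\g=\fk\oplus\fp$. The Casimir operator
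$L_\fp-L_\fk$ is a real scalar $c$, so that $\Lambda^2=1+c+2L_\fk$. Let
$\ft\subeq\fk$ be a Cartan subalgebra. On a $K$-type $\sigma$ of highest weight
$\lambda$, the operator $L_\fk$ is the scalar
$\|\lambda+\rho_\fk\|^2-\|\rho_\fk\|^2\ge\|\lambda\|^2$. This proves the first
assertion, because the $K$-isotypic subspaces are finite-dimensional and span a
dense subspace. Since $L_\fk\le\Lambda^2$, the $K$-types in $\cH_R$ satisfy
$\|\lambda\|\le R$.

All weights of $\cH^{[K]}$ lie in one coset of the lattice generated by the
$\ft$-weights of $\g_\C$. The multiplicity of $\sigma$ is at most $\dim\sigma$,
because $\cH^{[K]}$ is a subquotient of a principal series (\cite{HC54}; see
\cite[\S 6.1]{FNO23} for groups with infinite center). Summing $(\dim\sigma)^2$
with Weyl's dimension formula gives the bound on $\nu(R)$.

The highest weights of $\g_\C\otimes\sigma$ differ from $\lambda$ by weights of
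$\g_\C$. Hence $\dd U(x)$ raises the value of $\Lambda^2$ by at most
$C(1+\|\lambda\|)\le2CR$ on $\cH_R$, which proves the last assertion.
\end{proof}

\subsection{Growth at the boundary of the strip}

Let $v\in\cH^{[K]}$, $y\in\g_\C$ and $|t|<\pi/2$. We pair the relation
$e^{isA}\dd U(y)v=\dd U(e^{s\ad h}y)e^{isA}v$ with a smooth vector and continue it
analytically to $s=-it$. This leads to
\begin{equation}\label{eq:inter}
e^{tA}\dd U(y)v=\dd U^{-\infty}(e^{-it\ad h}y)\,e^{tA}v.
\end{equation}
As $\cH^\infty$ is a core for each $\partial U(x)$, the space $e^{tA}\cH^{[K]}$ lies
in the domain of all these operators and is invariant under them. It therefore
consists of smooth vectors.

For a fixed vector $v$, polynomial growth of $\|e^{tA}v\|$ is due to Simon
\cite{Si24}; see \cite{KO08} for sharp results on $K$-fixed vectors. We need to
know how the exponent and the constant depend on $v$ and $U$.

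\begin{prop}\label{prop:growth}
There is a $C_0\in\N$, depending only on $(\g,h)$, such that
\[ \|e^{tA}v\|\le\Big(\frac2{\cos t}\Big)^{C_0R}\|v\|\qquad\mbox{for}\quad
R\ge1,\ v\in\cH_R,\ |t|<\frac\pi2. \]
\end{prop}

\begin{proof}
We may assume that $\cH_R\ne\{0\}$. Then the Casimir eigenvalue satisfies
$c\le R^2$. Let $(e_a)$ be an orthonormal basis of $\g_1$ and put
\[ k_a:=\frac{e_a+\theta e_a}{\sqrt2},\qquad p_a:=\frac{e_a-\theta e_a}{\sqrt2},
\qquad y_0:=\sum\nolimits_a[k_a,p_a]\in\fp\cap\g_0. \]
Then $[h,k_a]=p_a$ and $[h,p_a]=k_a$, so that
$e^{-it\ad h}k_a=\cos t\cdot k_a-i\sin t\cdot p_a$. We complete $(k_a)$ and $(p_a)$
to orthonormal bases of $\fk$ and $\fp$ by orthonormal bases $(k^0_b)$ of
$\fk\cap\g_0$ and $(p^0_b)$ of $\fp\cap\g_0$.

Let $(v_j)$ be an orthonormal basis of $\cH_R$ and $w_j:=e^{tA}v_j$. We put
\[ \Phi(t):=\sum_j\|w_j\|^2,\qquad |y|_t^2:=\sum_j\|\dd U(y)w_j\|^2,\qquad
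X^2:=\sum_b|p_b^0|_t^2. \]
Note that $|y|_t\le\|y\|X$ for $y\in\fp\cap\g_0$.

Let $Q$ be the positive operator on $\cH_R$ with $\la v,Qv\ra=\|e^{tA}v\|^2$. The
space $\cH_R$ is $\fk$-invariant, and $L_\fk\le R^2$ on it. Summing over our basis
of $\fk$ and using \eqref{eq:inter}, we obtain
\[ \sum_x|e^{-it\ad h}x|_t^2=\sum_{x,j}\|e^{tA}\dd U(x)v_j\|^2=\Tr(QL_\fk)
\le R^2\Phi(t). \]
Since the operators $\dd U(k_a)$ and $\dd U(p_a)$ are skew-symmetric, the left hand
side equals
\[ \sum_b|k_b^0|_t^2+\cos^2t\sum_a|k_a|_t^2+\sin^2t\sum_a|p_a|_t^2
+i\sin t\cos t\sum_j\la w_j,\dd U(y_0)w_j\ra. \]
It follows that $Y^2:=\sum_b|k_b^0|_t^2+\sum_a|k_a|_t^2$ satisfies
\[ \cos^2t\cdot Y^2\le R^2\Phi+\cos t\cdot\|y_0\|X\sqrt\Phi. \]
On the other hand, $L_\fp=c+L_\fk$ implies $X^2\le R^2\Phi+Y^2$. For
$u:=X\cos t/\sqrt\Phi$ we thus find $u^2\le2R^2+\|y_0\|u$, and hence
$u\le\gamma:=\sqrt2R+\|y_0\|$. Therefore
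\[ |\Phi'(t)|=2\Big|\sum_j\la w_j,Aw_j\ra\Big|\le2|h|_t\sqrt\Phi\le2X\sqrt\Phi
\le\frac{2\gamma}{\cos t}\,\Phi(t). \]
As $\int_0^{|t|}\frac{ds}{\cos s}\le\log\frac2{\cos t}$, this gives
$\Phi(t)\le\nu(R)(2/\cos t)^{2\gamma}$. Finally,
$\|e^{tA}v\|^2\le\Phi(t)\|v\|^2$, and $\nu(R)\le2^{CR}$ by Lemma~\ref{lem:basic}.
\end{proof}

\subsection{Localization along the modular flow}

For a finite complex measure $f$ on $\R$, we write
$\hat f(x):=\int e^{isx}\,df(s)$.

\begin{lem}\label{lem:curve}
Let $v\in\cH^{[K]}$ be fixed by $J$ and $\cO\subeq M$ be open.
\begin{itemize}
\item[\rm(a)] $U^{-\infty}(\phi)\beta(v)\in\sH_U(\cO)$ for all
$\phi\in C_c^\infty(q^{-1}(\cO),\R)$.
\item[\rm(b)] Let $f$ be a finite real measure on $[-b,b]$ and
$F(x):=\hat f(x)e^{\pi x/2}$. If $\exp([-b,b]h).o\subeq\cO$ and $v\in\cD(F(A))$, then
$F(A)v\in\sH_U(\cO)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The closure of $\dd U(\cU(\g_\C))\cE$ is invariant under $G$ and $J$, because
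$K$-finite vectors are analytic. By irreducibility and the finiteness of the
$K$-multiplicities, $\dd U(\cU(\g_\C))\cE=\cH^{[K]}$. The real form
$\g^c:=\g_0+i\g_1+i\g_{-1}$ of $\g_\C$ acts by operators commuting with $J$. Hence
the $J$-fixed vectors of $\cE$ generate those of $\cH^{[K]}$ as a real
$\g^c$-module. For $t\to\pi/2$, relation \eqref{eq:inter} becomes
\[ \beta(\dd U(y)w)=\dd U^{-\infty}(\zeta y)\beta(w),\qquad
\zeta:=e^{-\frac{\pi i}2\ad h}, \]
and $\zeta(\g^c)=\g$ (cf.\ \cite[\S 3]{FNO23}). It remains to observe that, for
$x\in\g$, we have $U^{-\infty}(\phi)\dd U^{-\infty}(x)=U^{-\infty}(\tilde\phi)$,
where $\tilde\phi$ is a derivative of $\phi$, hence real and supported in
$q^{-1}(\cO)$.

(b) By dominated convergence, $\xi:=F(A)v$ is the norm limit of $\hat f(A)e^{tA}v$
for $t\to\pi/2$. As a distribution vector, it therefore equals
$\int U^{-\infty}(\exp sh)\beta(v)\,df(s)$. For $\psi\in C_c^\infty(G,\R)$, it
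follows that $U(\psi)\xi=U^{-\infty}(\phi)\beta(v)$ with
$\phi(g):=\int\psi(g\exp(-sh))\,df(s)$. If $\psi$ is supported close to $e$, then
$\phi$ is supported in $q^{-1}(\cO)$, so that $U(\psi)\xi\in\sH_U(\cO)$ by (a). Now
let $\psi$ run through an approximate identity.
\end{proof}

\section{The quantitative Reeh--Schlieder property}
\label{sec:4}

The map $z\mapsto e^{izA}v$ has the boundary value $\beta(v)$ at $-\pi i/2$. We now
recover its value $v$ at $0$, up to a small error, from the boundary values on a
short interval.

\begin{thm}{\rm(Quantitative Reeh--Schlieder Theorem)}\label{thm:qrs}
For every irreducible antiunitary representation $U$, the net $\sH_U$ satisfies
{\rm(QRS)}, with a constant that depends on $\cO$ but not on $U$.
\end{thm}

\begin{proof}
{\bf Step 1:} We first assume that $o\in\cO$ and prove the assertion with the
smaller error $\frac12e^{-n}$. Choose $\delta>0$ with
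$\exp([-\delta,\delta]h).o\subeq\cO$. The triangle with the vertices
\[ z_\pm:=\pm\delta-\tfrac{\pi i}2\quad\mbox{and}\quad i \]
contains $0$ in its interior. Let $\Gamma$ be the path from $z_+$ via $i$ to $z_-$
along its two upper sides, and $\omega(z):=(z-z_+)(z-z_-)/(z_+z_-)$. On $\Gamma$ we
have $|\omega(z)|\le C\cos(\Im z)$. So Proposition~\ref{prop:growth} provides a
constant $B$ with
\begin{equation}\label{eq:gamma}
|\omega(z)|^{C_0n}\,\|e^{izA}v\|\le B^n\|v\|\qquad\mbox{for}\quad
v\in\cH_n,\ z\in\Gamma\setminus\{z_\pm\}.
\end{equation}
The complement of $\Gamma\cup\{0\}$ is connected. By Runge's Theorem there is, for
any $\eps>0$, a polynomial $r$ with $r(0)=1$ and $|r|\le\eps$ on $\Gamma$. We put
$p:=\omega^{C_0}r$ and
\[ f(s):=\frac{p(z)^n}{2\pi i\,z}\qquad\mbox{for}\quad z=s-\tfrac{\pi i}2,\
|s|\le\delta, \]
and view $f$ as a measure on $[-\delta,\delta]$. Since $p(0)=1$, Cauchy's formula
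shows that
\[ 1-\hat f(x)e^{\pi x/2}=\frac1{2\pi i}\int_\Gamma p(z)^ne^{izx}\,\frac{dz}z
\qquad\mbox{for }x\in\R. \]
By Minkowski's inequality in $L^2(\mu_v)$ and \eqref{eq:gamma}, the norm of this
function is at most $C(\eps B)^n\|v\|$, with $C$ independent of $\eps$. We fix
$\eps$ so small that $C(\eps B)^n\le\frac12e^{-n}$ for all $n\in\N$.

Next we consider the complex conjugate of $f$. The reflection
$z\mapsto\oline z-\pi i$ fixes the base of the triangle pointwise. Hence
\[ \oline{f(s)}=-\frac{p^\sharp(z)^n}{2\pi i(z+\pi i)}\quad\mbox{for}\quad
z=s-\tfrac{\pi i}2,\qquad\mbox{where}\quad
p^\sharp(z):=\oline{p(\oline z-\pi i)}. \]
The polynomial $p^\sharp$ is divisible by $\omega^{C_0}$, and the pole $-\pi i$ lies
outside the triangle. Moving the path of integration to $\Gamma$ and applying
\eqref{eq:gamma} again, we see that $\hat{\bar f}(x)e^{\pi x/2}$ has norm at most
$C^n\|v\|$ in $L^2(\mu_v)$.

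Write $f=f_1+if_2$ with real $f_j$, and put $F_j(x):=\hat f_j(x)e^{\pi x/2}$. We
have shown that the complex linear maps $Y_j:=F_j(A)|_{\cH_n}$ are defined and
satisfy
\[ \|Y_j\|\le C^n,\qquad\|v-Y_1v-iY_2v\|\le\tfrac12e^{-n}\|v\|. \]
By Lemma~\ref{lem:curve}(b), they map $J$-fixed vectors into $\sH_U(\cO)$. For
$v=v_1+iv_2\in\cH_n$ with $Jv_j=v_j$, we may therefore take
\[ X_1v:=Y_1v_1-Y_2v_2,\qquad X_2v:=Y_2v_1+Y_1v_2. \]

\nin{\bf Step 2:} In general, choose $g\in G$ with $g.o\in\cO$. For $v\in\cH_n$,
Lemma~\ref{lem:basic} and \eqref{eq:first} imply that
\[ \|\Lambda^{2n}U(g)^{-1}v\|
=\Big\|\Big(1-\sum\nolimits_i\dd U(\Ad(g)x_i)^2\Big)^nv\Big\|
\le(C_gn)^{2n}\|v\| \]
for a constant $C_g\in\N$. With $n':=3C_gn$ we get
$\|(1-P_{n'})U(g)^{-1}v\|\le\frac12e^{-n}\|v\|$. Let $X_j'$ be the maps on $\cH_{n'}$
that Step~1 provides for $g^{-1}.\cO$. Then $X_j:=U(g)X_j'P_{n'}U(g)^{-1}$ have the
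required properties.
\end{proof}

\section{The split property}
\label{sec:5}

In this section $(U,\cH)$ is an arbitrary antiunitary representation. We first
bound the singular values of angle operators in terms of the counting function
$\nu$. Then we turn to relative symplectic complements.

The following construction is used in both parts. Given an $e$-neighborhood
$N\subeq G$, choose a symmetric open $e$-neighborhood $N_0$ with $N_0^2\subeq N$. By
analyticity, $\Ad(N_0)h$ and $\Ad(G)h$ span the same subspace, which is a non-zero
ideal. So we find $g_1,\dots,g_m\in N_0$ for which the elements $h_j:=\Ad(g_j)h$
form a basis of $\g$. If $U(N)\xi\subeq\sV$ and $g\in N_0$, then
$U(g)\xi\in U(g_j)\sV$. The KMS condition for this standard subspace yields:
\begin{equation}\label{eq:kms}
\parbox{0.82\textwidth}{The map $s\mapsto U(\exp sh_j)U(g)\xi$ extends to a
continuous map on $\oline{\cS_\pi}$ that is holomorphic on $\cS_\pi$ and bounded by
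$\|\xi\|$.}
\end{equation}

\subsection{Upper bounds for singular values}

\begin{lem}\label{lem:kernel}
There are a constant $B\ge1$ and real polynomials $q_n$, $n\in\N$, such that $q_n$ is
divisible by $(1-t^2)^{2n+1}$, $|q_n(z)|\le B^n$ for $|z|\le2$, and
\[ \int_{-1}^1q_n(t)p(t)\,dt=p(0)\qquad\mbox{for all polynomials $p$ of degree }<n. \]
\end{lem}

\begin{proof}
Let $w(t):=(1-t^2)^{2n+1}$ and $\|p\|_w^2:=\int_{-1}^1p^2w\,dt$. On
$[-\frac12,\frac12]$ we have $w\ge(3/4)^{2n+1}$. Expanding in the Legendre
polynomials of this interval, we obtain $\sup_{|z|\le2}|p(z)|\le C^n\|p\|_w$ for real
polynomials of degree $<n$. Let $p_n$ be the element of this space that represents
the evaluation at $0$. Then $\|p_n\|_w\le C^n$, so that $|p_n(z)|\le C^{2n}$ for
$|z|\le2$. Put $q_n:=p_nw$.
\end{proof}

\begin{prop}\label{prop:upper}
For each $e$-neighborhood $N\subeq G$ there is a constant $C$, independent of $U$,
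with the following property. If $\sK_1\subeq\sK_2$ are closed real subspaces with
$U(N)\sK_1\subeq\sK_2\subeq\sV$, and $n\in\N$ is such that $\nu(Cn)<\infty$, then
\[ s_{2\nu(Cn)+1}\big(T(\sK_1,\sK_2)\big)\le Ce^{-n}. \]
\end{prop}

\begin{proof}
We use the analytic coordinates $\gamma(t):=\exp(t_1h_1)\cdots\exp(t_mh_m)$ near $e$.
Choose $r\in(0,1)$ such that $\gamma([-r,r]^m)\subeq N_0$, and such that the
coefficients of the right invariant vector fields in these coordinates extend to
bounded holomorphic functions on the polydisc of radius $r$.

\nin{\bf Step 1} (Reflection): For unit vectors $\xi\in\sK_1$ and $\eta\in\sK_2'$,
the function
\[ \Psi(t):=\la\eta,U(\gamma(t))\xi\ra \]
is real on $[-r,r]^m$. Fix all variables except $t_j$ in $[-r,r]$. By
\eqref{eq:kms}, applied with $g=\gamma(0,\dots,0,t_{j+1},\dots,t_m)$, it extends in
$t_j$ to the strip $\oline{\cS_\pi}$, with bound $1$. By Schwarz reflection, it
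extends holomorphically to the disc $|t_j|<r$, with the same bound. For
$|t_j|\le\delta\le r/2$, it therefore differs from its Taylor polynomial of degree
$n-1$ in $t_j$ by at most $2(\delta/r)^n$.

\nin{\bf Step 2} (Approximation): With $B$ and $q_n$ from Lemma~\ref{lem:kernel}, we
put $\delta:=re^{-1}(2B)^{-m}$ and
\[ \phi_n(t):=\prod_{j=1}^m\delta^{-1}q_n(t_j/\delta)\quad\mbox{for}\quad
t\in[-\delta,\delta]^m. \]
Extended by zero, this is a $C^{2n}$-function on $\R^m$. We consider the bounded
operator $Q_n:=\int\phi_n(t)U(\gamma(t))\,dt$. Each factor of $\phi_n$ has $L^1$-norm
at most $2B^n$ and reproduces the value at $0$ of polynomials of degree $<n$.
Replacing the integrations by evaluations at $0$, one variable at a time, we obtain
from Step~1
\begin{equation}\label{eq:approx}
|\la\eta,Q_n\xi\ra-\la\eta,\xi\ra|\le2m(2B^n)^m(\delta/r)^n\le2me^{-n}.
\end{equation}

\nin{\bf Step 3} (Smoothing): For $v\in\cH^\infty$, the vector
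$\dd U(x)U(\gamma(t))v$ is the derivative of $U(\gamma(t))v$ along the right
invariant vector field of $x$. Integration by parts thus gives
\[ \Lambda^{2n}Q_nv=\int(D^n\phi_n)(t)\,U(\gamma(t))v\,dt, \]
where $D$ is a fixed differential operator of order $2$ whose coefficients are
bounded and holomorphic on the polydisc of radius $2\delta<r$. On its support,
$\phi_n$ agrees with a polynomial that is bounded by $\delta^{-m}B^{mn}$ on this
polydisc. We apply the Cauchy estimates $n$ times, each time decreasing the radius by
$\delta/n$. This leads to
\[ \|D^n\phi_n\|_{L^1}\le2^mB^{mn}\big(Cn^2/\delta^2\big)^n\le(C_1n)^{2n} \]
for a constant $C_1$. For $R:=eC_1n$ we conclude that
$\|(1-P_R)Q_n\|\le e^{-2n}$.

Together with \eqref{eq:approx}, this shows that
$|\la\eta,\xi\ra-\la\eta,P_RQ_n\xi\ra|\le(2m+1)e^{-n}$. So $T(\sK_1,\sK_2)$ has
distance at most $(2m+1)e^{-n}$ from an operator that factors through $\cH_R$, whose
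real dimension is $2\nu(R)$. The assertion follows with $C:=\max(eC_1,2m+1)$.
\end{proof}

\subsection{Relative symplectic complements}

Part (b) of the next lemma is a special case of results in \cite{MN24}, and (c) is a
Reeh--Schlieder argument as in \cite{BB99} and \cite{St08}. We include the short
proofs.

\begin{lem}\label{lem:three}
Suppose that $U$ has no non-zero $G$-fixed vectors.
\begin{itemize}
\item[\rm(a)] If $\xi\in\sV$ and $\la\xi,U(\exp sh)\xi\ra$ is real for all $s$ near
$0$, then $\xi=0$.
\item[\rm(b)] Every $U(G)$-invariant real subspace $\sS\subeq\sV$ is zero.
\item[\rm(c)] If $\sZ\subeq\cH$ satisfies $U(N)\sZ\subeq\sV$ for an $e$-neighborhood
$N$, then $(U(N)\sZ)^\perp=(U(G)\sZ)^\perp$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The function $\hat\mu_\xi(s)=\la\xi,e^{isA}\xi\ra$ extends to
$\oline{\cS_\pi}$, so it is analytic near $0$ by reflection. Then $\mu_\xi$ has an
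exponential moment, and $\hat\mu_\xi$ is analytic on $\R$. It is thus real on $\R$,
i.e., $\mu_\xi$ is symmetric. On the other hand, $J\xi=e^{-\pi A}\xi$ gives
$d\mu_\xi(-x)=e^{-2\pi x}d\mu_\xi(x)$. Therefore $\mu_\xi$ is concentrated in $0$,
and $\xi$ is fixed by $\exp(\R h)$. By Mautner's Lemma, it is fixed by
$\exp(\g_{\pm1})$, and these subgroups generate $G$.

(b) The subspace $\sS+i\sS\subeq\cD(\Delta^{1/2})$ is invariant under $\Delta^{it}$.
Hence it is a core for the restriction of $\Delta^{1/2}$ to its closure $\cH_\sS$.
For $\xi,\eta\in\sS$, the number $\|\Delta^{1/2}(\xi+i\eta)\|=\|\xi-i\eta\|$ does not
change if we apply $U(g)$ to $\xi$ and $\eta$. So $U(G)$ commutes on $\cH_\sS$ with
$\Delta$, hence with $U(\exp\R h)$. The kernel of the derived representation on
$\cH_\sS$ thus contains all elements $\Ad(g)h-h$. As $\g$ is simple, $G$ acts
trivially on $\cH_\sS$.

(c) Let $\zeta\perp U(N)\sZ$ and $\xi\in\sZ$. For any indices $j_1,\dots,j_k$, the
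function
\[ (t_1,\dots,t_k)\mapsto
\la\zeta,U(\exp t_1h_{j_1})\cdots U(\exp t_kh_{j_k})\xi\ra \]
vanishes near $0$. If $t_1,\dots,t_{l-1}$ are arbitrary and $t_{l+1},\dots,t_k$ are
small, then it extends in $t_l$ to $\oline{\cS_\pi}$ by \eqref{eq:kms}. If it
vanishes for small $t_l$, it therefore vanishes for all $t_l\in\R$. By induction on
$l$, it vanishes on $\R^k$. Every element of $G$ is a product of this form.
\end{proof}

\begin{thm}\label{thm:split}
If $U$ has no non-zero $G$-fixed vectors and $\Tr e^{-t\Lambda}<\infty$ for all
$t>0$, then every BW-net for $U$ satisfies {\rm(Split)}.
\end{thm}

\begin{proof}
By covariance we may assume that $\emptyset\ne\cO_1\Subset\cO_2\subeq W$. Choose a
symmetric open $e$-neighborhood $N$ with $N^5.\cO_1\subeq\cO_2$, and put
$\sK_j:=\sH(N^j.\cO_1)$ for $0\le j\le5$. These subspaces are standard, they are
contained in $\sH(\cO_2)\subeq\sV$, and $U(N)\sK_j\subeq\sK_{j+1}$.

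\nin{\bf Step 1:} Let $(\sK,\tilde\sK)$ be one of the pairs $(\sK_i,\sK_j)$ with
$i<j$, or the pair $(\sH(\cO_1),\sH(\cO_2))$, and let $T:=T(\sK,\tilde\sK)$. By
Proposition~\ref{prop:upper},
\[ \sum_ks_k(T)\le2\nu(C)+2C\sum_{n\ge1}\nu(C(n+1))\,e^{-n}. \]
This is finite because $\nu(R)\le e^{tR}\Tr e^{-t\Lambda}$ for $t=1/(2C)$. If
$\xi\in\sK\cap\tilde\sK'$, then $\la\xi,U(g)\xi\ra$ is real for $g\in N$, so that
$\xi=0$ by Lemma~\ref{lem:three}(a). As the compact operator $T$ attains its norm,
it follows that $\|T\|<1$. In particular, the sum $\sK+\tilde\sK'$ is direct and
closed.

\nin{\bf Step 2:} In view of Lemma~\ref{lem:split}(b), it remains to show that
$\sH(\cO_1)'\cap\sH(\cO_2)$ is cyclic. This space contains $U(N)\sZ$ for
$\sZ:=\sK_1'\cap\sK_4$. So it suffices to show that $\cH^0:=(U(N)\sZ)^\perp$
vanishes. By Lemma~\ref{lem:three}(c), $\cH^0$ is $G$-invariant, and by Step~1,
\[ \cH^0\subeq\sZ'=\sK_1+\sK_4'. \]
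We decompose $\zeta\in\cH^0$ as $\zeta=a(\zeta)+b(\zeta)$ with $a(\zeta)\in\sK_1$ and
$b(\zeta)\in\sK_4'$. For $g\in N$ we have $U(g)\sK_1\subeq\sK_2$ and
$U(g)\sK_4'\subeq\sK_3'$, so that
\[ U(g)a(\zeta)-a(U(g)\zeta)=b(U(g)\zeta)-U(g)b(\zeta)\in\sK_2\cap\sK_3'=\{0\}. \]
Hence the real subspace $a(\cH^0)\subeq\sV$ is invariant under $N$, and thus under
$G$. It vanishes by Lemma~\ref{lem:three}(b). So the complex subspace $\cH^0$ lies in
the separating subspace $\sK_4'$, which forces $\cH^0=\{0\}$.
\end{proof}

\section{Lower bounds and the main theorems}
\label{sec:6}

We now show that the estimates of Sections~\ref{sec:4} and~\ref{sec:5} are sharp.
For irreducible representations, each of them implies the optimality of the other.
For general representations we need in addition a lower bound with an arbitrarily
small exponent.

\subsection{Irreducible representations}

\begin{lem}\label{lem:lower}
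Let $\sK_1\subeq\sK_2\subeq\sV$ be closed real subspaces and $\nu(n)<\infty$. Suppose
that $X_1,X_2\colon\cH_n\to\sK_1$ are real linear with $\|X_j\|\le B$ and
$\|v-X_1v-iX_2v\|\le e^{-1}\|v\|$ for $v\in\cH_n$. Then
\[ s_k\big(T(\sK_1,\sK_2)\big)\ge\frac1{32B^2}\qquad\mbox{for}\quad1\le k\le\nu(n). \]
\end{lem}

\begin{proof}
Let $T:=T(\sK_1,\sK_2)$, and let $T_0\colon\sK_1\to\sK_2'$ have real rank $<k$. As
$\dim_\R\cH_n>2(k-1)$, there is a unit vector $v\in\cH_n$ with
$T_0X_1v=T_0X_2v=0$. Put $\xi_j:=X_jv$ and $\eta_j:=JX_jJv\in J\sV=\sV'\subeq\sK_2'$.
Both $\xi_1+i\xi_2$ and $\eta_1-i\eta_2$ have distance at most $e^{-1}$ from $v$.
Therefore
\[ \frac18\le1-\frac2e-\frac1{e^2}\le|\la\eta_1-i\eta_2,\xi_1+i\xi_2\ra|
\le\sum_{j,l}|\Re\la\eta_j,(T-T_0)\xi_l\ra|\le4B^2\|T-T_0\|. \qedhere \]
\end{proof}

Recall that the {\it Gelfand--Kirillov dimension} $d$ of an irreducible $U$ is the
degree of the polynomial that agrees with $\dim\dd U(\cU_n(\g_\C))\cE$ for large $n$.
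Here $\cU_n(\g_\C)$ is the standard filtration and $\cE$ is a finite-dimensional
generating subspace of $\cH^{[K]}$. If $U|_G$ is non-trivial, then $\cH$ is
infinite-dimensional and $d\ge1$.

\begin{thm}\label{thm:main1}
Let $G$ be a connected simple Lie group and $M=G/H$ be a non-compactly causal
symmetric space as in Section~{\rm\ref{subsec:2.1}}. Let $(U,\cH)$ be an irreducible
antiunitary representation of $G_{\tau_h}$ that is non-trivial on $G$, and let $d$ be
its Gelfand--Kirillov dimension. Then the following assertions hold for the net
$\sH=\sH_U$:
\begin{itemize}
\item[\rm(a)] It satisfies {\rm(Iso), (Cov), (RS), (BW), (QRS)} and {\rm(Split)}.
\item[\rm(b)] For $\emptyset\ne\cO_1\Subset\cO_2\subeq g.W$ there is a $C>0$ such that
\[ C^{-1}e^{-Ck^{1/d}}\le s_k\big(\Delta_{\sH(\cO_2)}^{1/4}\big|_{\sH(\cO_1)}\big)
\le Ce^{-k^{1/d}/C}\qquad\mbox{for all }k\in\N. \]
\item[\rm(c)] For $\emptyset\neq\cO\Subset W$ there is a $c>0$ such that, for all large
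$n$, any real linear maps $X_1,X_2\colon\cH_n\to\sH(\cO)$ with
$\|v-X_1v-iX_2v\|\le e^{-1}\|v\|$ on $\cH_n$ satisfy
$\max(\|X_1\|,\|X_2\|)\ge e^{cn}$.
\end{itemize}
Property {\rm(Split)}, the upper bound in {\rm(b)} and assertion {\rm(c)} hold for every
BW-net of $U$.
\end{thm}

\begin{proof}
(a) By irreducibility, $U$ has no non-zero $G$-fixed vectors, and
$\Tr e^{-t\Lambda}<\infty$ for all $t>0$ by Lemma~\ref{lem:basic}. So the assertion
follows from Theorems~\ref{thm:known}(b), \ref{thm:qrs} and~\ref{thm:split}.

(b) We may assume that $g=e$. By Lemma~\ref{lem:angle}, it suffices to prove bounds of
the stated form for $T:=T(\sH(\cO_1),\sH(\cO_2))$. Choose an $e$-neighborhood $N$ with
$N.\cO_1\subeq\cO_2$. Proposition~\ref{prop:upper} on the one hand, and
Theorem~\ref{thm:qrs} with Lemma~\ref{lem:lower} on the other, show that
\[ s_k(T)\le Ce^{-n}\ \mbox{ for }k>2\nu(Cn),\qquad
s_k(T)\ge\tfrac1{32}e^{-2Cn}\ \mbox{ for }k\le\nu(n). \]
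By Proposition~\ref{prop:vogan}, $\nu(R)/R^d$ lies between two positive constants for
large $R$. It remains to choose $n$ as the integer part of a small multiple of
$k^{1/d}$ in the first estimate, and of a large multiple in the second.

(c) Let $B$ be the maximum of the two norms. Lemma~\ref{lem:lower} and the upper bound
for the pair $(\cO,W)$ give
\[ (32B^2)^{-1}\le s_{\nu(n)}\big(T(\sH(\cO),\sV)\big)\le Ce^{-\nu(n)^{1/d}/C}, \]
and $\nu(n)^{1/d}\ge n/C$ for large $n$.

The specific net $\sH_U$ entered only through Theorem~\ref{thm:qrs}. This proves the
last statement.
\end{proof}

\begin{ex}
For $\g=\mathfrak{so}_{1,n}(\R)$, the space $M$ is locally the $n$-dimensional de
Sitter space. All non-zero nilpotent $K_\C$-orbits in $\fp_\C\cong\C^n$ have dimension
$n-1$, so that $d=n-1$ for every non-trivial irreducible representation. The
singular values are thus of the order $\exp(-k^{1/(n-1)})$, in the sense of
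Theorem~\ref{thm:main1}(b), for every spin and for the principal, complementary and
discrete series alike.
\end{ex}

\subsection{Lower bounds with small exponents}

The next lemma says that vectors of high energy can have a comparatively small
modular energy.

\begin{lem}\label{lem:semi}
For each $\eps>0$ there are $\kappa>0$ and $n_0\in\N$ with the following property. If
$U$ is an irreducible antiunitary representation, $n\ge n_0$ and $\cH_n\ne\{0\}$, then
some $J$-fixed unit vector $v\in\cH_n$ satisfies $\mu_v([-\eps n,\eps n])\ge\kappa$.
\end{lem}

\begin{proof}
Suppose that this fails. Since $\cH_n$ has an orthonormal basis of $J$-fixed vectors,
we find representations $U_j$ and integers $n_j\to\infty$ such that the average
$\mu_j$ of the measures $\mu_v$ over such a basis of $\cH_{n_j}$ satisfies
$\mu_j([-\eps n_j,\eps n_j])\to0$. The functions
\[ \psi_j(g):=\frac{\Tr(P_{n_j}U_j(g)P_{n_j})}{\Tr P_{n_j}} \]
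on $G$ are positive definite and invariant under conjugation by $K$. By
\eqref{eq:first}, they satisfy
\[ |\psi_j(g\exp(x/n_j))-\psi_j(g)|\le\|x\|\qquad\mbox{for }g\in G,\ x\in\g. \]
Put $\phi_j(x):=\psi_j(\exp(x/n_j))$. For fixed $x,y\in\g$, the
Baker--Campbell--Hausdorff formula gives
$\exp(-y/n)\exp(x/n)=\exp((x-y)/n)\exp(z_n/n)$ with $z_n\to0$. Therefore
\[ \psi_j\big(\exp(-y/n_j)\exp(x/n_j)\big)-\phi_j(x-y)\to0,\qquad
\limsup_j|\phi_j(x)-\phi_j(y)|\le\|x-y\|. \]
So a subsequence of $(\phi_j)$ converges pointwise to a continuous,
$\Ad(K)$-invariant, positive definite function on the additive group $\g$, with value
$1$ at $0$. By Bochner's Theorem, the limit is the Fourier transform of a
$K$-invariant probability measure $\varrho$ on $\g^*$.

As $\fp$ contains no non-zero $K$-fixed vector, the mean of $\lambda(\Ad(k)h)$ over the
compact connected group $\Ad(K)$ vanishes for every $\lambda\in\g^*$. This function
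thus has a zero, and its absolute value is $<\eps$ on a set of positive Haar measure.
By Fubini's Theorem, $\varrho(\{\lambda\colon|\lambda(h)|<\eps\})>0$. Now
$\phi_j(sh)=\hat\mu_j(s/n_j)$. By L\'evy's Continuity Theorem, the images of the
$\mu_j$ under $x\mapsto x/n_j$ converge weakly, along the subsequence, to the image of
$\varrho$ under $\lambda\mapsto\lambda(h)$. This contradicts
$\mu_j([-\eps n_j,\eps n_j])\to0$.
\end{proof}

\begin{prop}\label{prop:small}
For each $t>0$ there are a non-empty open subset $\cO\Subset W$ and a $c>0$ such that
\[ \big\|T(\sH_U(\cO),\sV)\big\|\ge c\,e^{-t\,m(U)} \]
holds for all irreducible antiunitary representations $U$.
\end{prop}

\begin{proof}
We may assume that $\alpha:=t/6\le1$. With $C_0$ from Proposition~\ref{prop:growth},
we put
\[ b:=18(C_0+1)/\alpha,\qquad\eps:=\sqrt\alpha/b, \]
and take $\kappa$ and $n_0$ from Lemma~\ref{lem:semi}. Let $\cO\Subset W$ be an open
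neighborhood of the compact set $\exp([-b,b]h).o\subeq W$. We write
$T:=T(\sH_U(\cO),\sV)$ and $n:=\lceil m(U)\rceil$, so that $\cH_n\neq\{0\}$. If
$n<n_0$, then Theorem~\ref{thm:qrs} and Lemma~\ref{lem:lower} bound $\|T\|$ from below
by a positive constant independent of $U$. So let $n\ge n_0$ and choose $v$ as in
Lemma~\ref{lem:semi}.

Let $\ell:=C_0n+1$, and let $f$ be the $\ell$-th convolution power of the uniform
probability measure on $[-b/\ell,b/\ell]$. It is supported in $[-b,b]$, and
\[ \hat f(x)=\Big(\frac{\sin(bx/\ell)}{bx/\ell}\Big)^\ell. \]
For $x>0$, put $w(x):=\min(1,\ell/x)$. Restricting the following integral to
$[0,w(x)]$, we see that
\[ w(x)^{2\ell}\le2\ell e^{2\ell}\int_0^1s^{2\ell-1}e^{-2sx}\,ds. \]
Proposition~\ref{prop:growth} gives $\|e^{(\pi/2-s)A}v\|\le(\pi/s)^{\ell-1}$ for
$0<s\le1$. Therefore
\[ \int_{x>0}w(x)^{2\ell}e^{\pi x}\,d\mu_v(x)
\le2\ell e^{2\ell}\pi^{2\ell-2}\int_0^1s\,ds\le(2e\pi)^{2\ell}\le18^{2\ell}. \]
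For $x\ge\alpha n$ we have $\max(1,\ell/x)\le b/18$, and hence
$|\hat f(x)|\le(\ell/(bx))^\ell\le18^{-\ell}w(x)^\ell$. With
$F(x):=\hat f(x)e^{\pi x/2}$ and $|\hat f|\le1$, we conclude that $\xi:=F(A)v$ is
defined and that
\[ \|\xi\|^2\le e^{\pi\alpha n}+1\le2e^{\pi\alpha n}. \]
By Lemma~\ref{lem:curve}(b), $\xi\in\sH_U(\cO)$.

For $|x|\le\eps n$, the number $y:=bx/\ell$ satisfies
$|y|\le\sqrt\alpha\,n/\ell\le1$. From $\sin(y)/y\ge e^{-y^2}$ we get
$\hat f(x)\ge e^{-\ell y^2}\ge e^{-\alpha n}$. As $\Delta^{1/4}\xi=\hat f(A)v$, it
follows that $\|\Delta^{1/4}\xi\|^2\ge\kappa e^{-2\alpha n}$. Now Lemma~\ref{lem:angle}
yields
\[ \|T\|\ge\frac{\|\Delta^{1/4}\xi\|^2}{\|\xi\|^2}\ge\frac\kappa2\,e^{-6\alpha n}
\ge\frac\kappa2\,e^{-t}e^{-t\,m(U)}. \qedhere \]
\end{proof}

\subsection{General representations}

\begin{thm}\label{thm:main2}
Let $G$ and $M$ be as in Theorem~{\rm\ref{thm:main1}}, and let $(U,\cH)$ be an
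antiunitary representation of $G_{\tau_h}$ without non-zero $G$-fixed vectors. Then
the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\Tr e^{-t\Lambda}<\infty$ for all $t>0$.
\item[\rm(b)] Every BW-net for $U$ satisfies {\rm(Split)}.
\item[\rm(c)] $\sH^{\max}$ satisfies {\rm(Split)}.
\item[\rm(d)] $U$ is a direct sum of irreducible antiunitary representations $U_j$ with
$\sum_je^{-t\,m(U_j)}<\infty$ for all $t>0$.
\end{itemize}
In this case, $\sH^{\max}$ also satisfies {\rm(QRS)}.
\end{thm}

\begin{proof}
(a) $\Rightarrow$ (b) is Theorem~\ref{thm:split}, and (b) $\Rightarrow$ (c) follows from
Theorem~\ref{thm:known}(c).

(c) $\Rightarrow$ (d): By Lemma~\ref{lem:split}(a), the operator
$T_\cO:=T(\sH^{\max}(\cO),\sV)$ is Hilbert--Schmidt for every non-empty
$\cO\Subset W$. Let $\cA$ be the real $*$-algebra of those elements of the commutant
$U(G)'$ that commute with $J$. Since $J$ normalizes $U(G)'$, we have
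$U(G)'=\cA+i\cA$. The algebra $\cA$ preserves $\sV'$ and all subspaces $U(g)\sV$, hence
also $\sH^{\max}(\cO)$. It therefore commutes with the real orthogonal projections onto
these spaces, and thus with $T_\cO^*T_\cO$. This operator is compact, and injective by
Lemma~\ref{lem:angle}. So its eigenspaces are finite-dimensional, $\cA$-invariant, and
total in $\sH^{\max}(\cO)$.

As $\sH^{\max}(\cO)$ is cyclic, $\cH$ is a direct sum of finite-dimensional irreducible
$U(G)'$-modules. The projections onto them are minimal projections of $U(G)''$. Hence
$U(G)''$ is a direct sum of type~I factors, and $U|_G$ is a direct sum of irreducible
representations. If $\cH'\subeq\cH$ is $G$-irreducible, then $\cH'+J\cH'$ is an
antiunitary subrepresentation of finite length. By Zorn's Lemma, $U$ is a direct sum of
irreducible antiunitary representations $U_j$.

Then $\sV=\bigoplus_j\sV_j$. By (Iso), (Cov) and (BW) for the nets $\sH_{U_j}$, we have
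\begin{equation}\label{eq:sum}
\bigoplus\nolimits_j\sH_{U_j}(\cO)\subeq\sH^{\max}(\cO)\qquad\mbox{for all open }
\cO\subeq M.
\end{equation}
Given $t>0$, choose $\cO$ and $c$ as in Proposition~\ref{prop:small}. On the mutually
orthogonal subspaces $\sH_{U_j}(\cO)$, the operator $T_\cO$ restricts to
$T(\sH_{U_j}(\cO),\sV_j)$. Therefore
\[ c^2\sum\nolimits_je^{-2t\,m(U_j)}\le\|T_\cO\|_2^2<\infty. \]

(d) $\Rightarrow$ (a): Let $\Lambda_j$ be the operator $\Lambda$ of $U_j$. By
Lemma~\ref{lem:basic}, $\Tr e^{-t\Lambda_j}$ is bounded by a constant $C_t$ independent
of $j$. Hence $\Tr e^{-2t\Lambda}\le C_t\sum_je^{-t\,m(U_j)}<\infty$.

Finally, the constant in Theorem~\ref{thm:qrs} is the same for all $U_j$. In view of
\eqref{eq:sum}, the direct sums of the corresponding maps $X_1,X_2$ show that
$\sH^{\max}$ satisfies (QRS).
\end{proof}

\begin{rem}
(a) The assumption on fixed vectors cannot be dropped. For the trivial representation
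on $\C$, all local algebras of non-empty regions coincide with one maximal abelian
algebra.

\nin(b) Under the conditions of Theorem~\ref{thm:main2}, the maximal net has an
intermediate type~I factor for {\it every} pair $\emptyset\neq\cO_1\Subset\cO_2$ in $M$.
In fact, if $\cO_2$ lies in no wedge, then $\sH^{\max}(\cO_2)=\cH$, and $\cR(\cH)$ itself
is a type~I factor.

\nin(c) A discrete decomposition with finite multiplicities is not sufficient. Let $U_j$
be irreducible representations with $m(U_j)/j\to1$. The maximal net is split if $U_j$
occurs with multiplicity $\lceil e^{j/\log(j+1)}\rceil$. It is not split if the
multiplicity is $\lceil e^{\eps j}\rceil$ for some $\eps>0$.
\end{rem}

\section{Outlook}
\label{sec:7}

We make no assertion about locality of the nets. Theorem~\ref{thm:split} does provide a
partial substitute: for every inclusion as in (Split), the vacuum is cyclic for the
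observables of $\cO_2$ that commute with those of $\cO_1$. The following questions are
not settled by our arguments.

\begin{prob}
For irreducible $U$, is there a type~I factor between $\cR(\sH_U(\cO_1))$ and
$\cR(\sH_U(\cO_2))$ also if $\cO_1\Subset\cO_2$ and $\oline{\cO_1}$ lies in no wedge?
Our proof needs a wedge to obtain \eqref{eq:kms}.
\end{prob}

\begin{prob}
Theorem~\ref{thm:main1}(b) shows that $-k^{-1/d}\log s_k$ eventually lies between two
positive constants. Does this sequence converge?
\end{prob}

\begin{prob}
Theorem~\ref{thm:main2} characterizes the representations for which {\it all} BW-nets are
split. For which representations does {\it some} split BW-net exist?
\end{prob}

\appendix

\section{Counting $K$-types}
\label{app:a}

The following estimate is due to Vogan \cite{Vo78}. We include a proof to make clear
that the center of $G$ may be infinite.

\begin{prop}\label{prop:vogan}
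Let $U$ be an irreducible antiunitary representation of Gelfand--Kirillov dimension $d$.
Then there is a $C>0$, depending on $U$, such that $C^{-1}R^d\le\nu(R)\le CR^d$ for all
large $R$.
\end{prop}

\begin{proof}
Both $d$ and $\nu$ can be computed from the summands of $U|_G$, so that we may assume
$U|_G$ to be irreducible. Let $V_0\ne\{0\}$ be a finite-dimensional $K$-invariant
subspace of $V:=\cH^{[K]}$, and put $V_n:=\dd U(\cU_n(\g_\C))V_0$ and $V_{-1}:=\{0\}$. By
Lemma~\ref{lem:basic}, $V_n\subeq\cH_{C(n+1)}$, which gives the lower bound.

For a $K$-type $\sigma$, let $|\sigma|^2$ be the eigenvalue of $L_\fk$ on it. We claim that
\begin{equation}\label{eq:degree}
\mbox{if $\sigma$ occurs in $V_n/V_{n-1}$, then }\ n\le C(1+|\sigma|).
\end{equation}
The $K$-types in $\cH_R$ satisfy $|\sigma|\le R$, so this implies $\cH_R\subeq V_n$ for
$n\ge C(1+R)$, and hence the upper bound.

The space $\gr V=\bigoplus_nV_n/V_{n-1}$ is a finitely generated graded module over
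$S(\g_\C/\fk_\C)\cong\C[\fp_\C]$, with a compatible action of $K$. Since $V$ has an
infinitesimal character, its support consists of nilpotent elements. The associated primes
of such a module are homogeneous, and they are $K$-invariant because $K$ is connected. The
elements annihilated by a maximal associated prime $I$ form a non-zero graded
$K$-invariant submodule that is torsion free over $\C[\fp_\C]/I$. By Noetherian induction,
it therefore suffices to prove \eqref{eq:degree} for the homogeneous components $Y_n$ of a
finitely generated graded $(\C[Z],K)$-module $Y$ that is torsion free. Here $Z$ is an
irreducible $K$-invariant variety of nilpotent elements of $\fp_\C$.

By \cite{KR71}, the complexification of $\Ad(K)$ has finitely many nilpotent orbits in
$\fp_\C$, and each nilpotent $z\in\fp_\C$ satisfies $[x,z]=z$ for some $x\in\fk_\C$. So we
can choose $z\in Z$ such that $\Ad(K)z$ is Zariski dense in $Z$, and a corresponding $x$.
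Let $\fm_z$ be the maximal ideal of $z$, and let $D$ be the operator on $Y$ that acts by
$x+n$ on $Y_n$. It satisfies $D(fy)=(Df)y+fDy$, where $(Df)(w)=df(w)(w-[x,w])$ vanishes at
$w=z$. Hence $D$ induces an operator on the finite-dimensional space $Y/\fm_zY$.

Let $Y_\sigma\subeq Y_n$ be a $K$-submodule of type $\sigma$. Its image in $Y/\fm_zY$ is
non-zero. Otherwise $Y_\sigma\subeq\fm_wY$ for all $w\in\Ad(K)z$, which is impossible because
$Y$ embeds into a free $\C[Z]$-module. So some eigenvalue of $\dd\sigma(x)+n$ belongs to the
finite spectrum of $D$ on $Y/\fm_zY$. Since $\|\dd\sigma(x)\|\le C|\sigma|$, this proves
\eqref{eq:degree}.
\end{proof}

\begin{thebibliography}{LMPR19}

\bibitem[Ar63]{Ar63} Araki, H., {\it A lattice of von Neumann algebras associated with the
quantum theory of a free Bose field}, J. Math. Phys. {\bf 4} (1963), 1343--1362.

\bibitem[AY82]{AY82} Araki, H., and S. Yamagami, {\it On quasi-equivalence of quasifree
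states of the canonical commutation relations}, Publ. Res. Inst. Math. Sci. {\bf 18}
(1982), 283--338.

\bibitem[BN25]{BN25} Belti\c t\u a, D., and K.-H. Neeb, {\it Crowned Lie groups and nets of
real subspaces}, arXiv:2506.16422.

\bibitem[BA26]{BA26} Blanco-Romero, J., and F. Almenares Mendoza, {\it Modular lower bounds
on Reeh--Schlieder state preparation}, arXiv:2605.18640.

\bibitem[BB99]{BB99} Borchers, H.-J., and D. Buchholz, {\it Global properties of vacuum
states in de Sitter space}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 70} (1999), 23--40.

\bibitem[BDL90]{BDL90} Buchholz, D., C. D'Antoni, and R. Longo, {\it Nuclear maps and modular
structures I. General properties}, J. Funct. Anal. {\bf 88} (1990), 233--250.

\bibitem[BDL07]{BDL07} Buchholz, D., C. D'Antoni, and R. Longo, {\it Nuclearity and thermal
states in conformal field theory}, Comm. Math. Phys. {\bf 270} (2007), 267--293.

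\bibitem[BS04]{BS04} Buchholz, D., and S. J. Summers, {\it Stable quantum systems in anti-de
Sitter space: Causality, independence and spectral properties}, J. Math. Phys. {\bf 45}
(2004), 4810--4831.

\bibitem[BW86]{BW86} Buchholz, D., and E. H. Wichmann, {\it Causal independence and the
energy-level density of states in local quantum field theory}, Comm. Math. Phys. {\bf 106}
(1986), 321--344.

\bibitem[CL25]{CL25} Correa da Silva, R., and G. Lechner, {\it Inclusions of standard
subspaces}, arXiv:2506.16085.

\bibitem[DL84]{DL84} Doplicher, S., and R. Longo, {\it Standard and split inclusions of von
Neumann algebras}, Invent. Math. {\bf 75} (1984), 493--536.

\bibitem[FN\'O23]{FNO23} Frahm, J., K.-H. Neeb, and G. \'Olafsson, {\it Nets of standard
subspaces on non-compactly causal symmetric spaces}, arXiv:2303.10065.

\bibitem[HC54]{HC54} Harish-Chandra, {\it Representations of semisimple Lie groups II},
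Trans. Amer. Math. Soc. {\bf 76} (1954), 26--65.

\bibitem[KR71]{KR71} Kostant, B., and S. Rallis, {\it Orbits and representations associated
with symmetric spaces}, Amer. J. Math. {\bf 93} (1971), 753--809.

\bibitem[KO08]{KO08} Kr\"otz, B., and E. Opdam, {\it Analysis on the crown domain}, Geom.
Funct. Anal. {\bf 18} (2008), 1326--1421.

\bibitem[KSt04]{KSt04} Kr\"otz, B., and R. J. Stanton, {\it Holomorphic extensions of
representations I. Automorphic functions}, Ann. of Math. {\bf 159} (2004), 641--724.

\bibitem[LS16]{LS16} Lechner, G., and K. Sanders, {\it Modular nuclearity: A generally
covariant perspective}, Axioms {\bf 5} (2016), 5; arXiv:1511.09027.

\bibitem[Lo08]{Lo08} Longo, R., {\it Real Hilbert subspaces, modular theory,
${\rm SL}(2,\R)$ and CFT}, in ``Von Neumann Algebras in Sibiu'', Theta, Bucharest, 2008,
33--91.

\bibitem[LMPR19]{LMPR19} Longo, R., V. Morinelli, F. Preta, and K.-H. Rehren, {\it Split
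property for free massless finite helicity fields}, Ann. Henri Poincar\'e {\bf 20} (2019),
2555--2584.

\bibitem[Mo18]{Mo18} Morinelli, V., {\it The Bisognano--Wichmann property on nets of standard
subspaces, some sufficient conditions}, Ann. Henri Poincar\'e {\bf 19} (2018), 937--958.

\bibitem[MN24]{MN24} Morinelli, V., and K.-H. Neeb, {\it From local nets to Euler elements},
Adv. Math. {\bf 458} (2024), 109960; arXiv:2312.12182.

\bibitem[Ne25]{Ne25} Neeb, K.-H., {\it Nets of real subspaces on homogeneous spaces and
Algebraic Quantum Field Theory}, arXiv:2511.09360.

\bibitem[N\'O17]{NO17} Neeb, K.-H., and G. \'Olafsson, {\it Antiunitary representations and
modular theory}, Banach Center Publ. {\bf 113} (2017), 291--362.

\bibitem[Nel59]{Nel59} Nelson, E., {\it Analytic vectors}, Ann. of Math. {\bf 70} (1959),
572--615.

\bibitem[PS70]{PS70} Powers, R. T., and E. St\o rmer, {\it Free states of the canonical
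anticommutation relations}, Comm. Math. Phys. {\bf 16} (1970), 1--33.

\bibitem[Si24]{Si24} Simon, T., {\it Polynomial growth of holomorphic extensions of orbit maps
of $K$-finite vectors at the boundary of the crown}, arXiv:2403.13572.

\bibitem[Sp26]{Sp26} {\it Split properties for standard subspace inclusions}, preprint,
arXiv:2612.41085.

\bibitem[St08]{St08} Strich, R., {\it Passive states for essential observers}, J. Math. Phys.
{\bf 49} (2008), 022301.

\bibitem[Ve93]{Ve93} Verch, R., {\it Nuclearity, split property, and duality for the
Klein--Gordon field in curved spacetime}, Lett. Math. Phys. {\bf 29} (1993), 297--310.

\bibitem[Vo78]{Vo78} Vogan, D. A., {\it Gelfand--Kirillov dimension for Harish-Chandra
modules}, Invent. Math. {\bf 48} (1978), 75--98.

\end{thebibliography}

\end{document}
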